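\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{context}[theorem]{Context}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\TDC}{\mathrm{TDC}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Compactness at $\aleph_\omega$]
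{Compactness at $\aleph_\omega$: quite free modules and the limit of black boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black boxes give, in ZFC, complicated $\aleph_n$-free modules for every $n$.
We show that for general rings this is the exact limit. Relative to infinitely
many supercompact cardinals, it is consistent that every $\aleph_\omega$-free
Abelian group, of any cardinality, is the union of a chain of $\aleph_1$ pure
free subgroups, and becomes free when $\aleph_1$ is collapsed. The same holds
for modules over all principal ideal domains. Neither $\aleph_\omega$ nor
$\aleph_1$ can be lowered. It follows that for cotorsion-free rings the trivial
dual conjecture and the realization problem for endomorphism algebras are
independent of ZFC at $\aleph_\omega$. It also follows that ZFC does not
provide $\aleph_\omega$-free black boxes made of $\omega$-sequences, contrary
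to one case of a theorem of Shelah.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction

\noindent \S1\quad Black boxes and reflection
\begin{quote}
[We introduce a reflection principle $\Rf$ for trees of stationary sets. It
survives c.c.c.\ forcing and implies an abstract compactness theorem.]
\end{quote}

\noindent \S2\quad The structure of $\aleph_\omega$-free modules
\begin{quote}
[From $\Rf$ we deduce the structure theorem, the failure of the trivial dual
conjecture over a suitable ring, and the non-existence of black boxes.]
\end{quote}

\noindent \S3\quad Forcing
\begin{quote}
[$\Rf$ holds after supercompact cardinals are collapsed to
$\aleph_2,\aleph_3,\dots$.]
\end{quote}

\section{Introduction}

\subsection*{(0A) Abelian groups and modules}

How free can a complicated module be, if its existence is to be proved in ZFC?
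Let $R$ be a principal ideal domain (PID). An $R$-module is
\emph{$\theta$-free} if all its submodules of rank $<\theta$ are free. The
usual test is the trivial dual conjecture:
\begin{quote}
$\TDC_\theta(R)$: some non-zero $\theta$-free $R$-module $M$ has
$\Hom_R(M,R)=0$.
\end{quote}

Suppose that $R$ is cotorsion-free. If $V=L$, then $\TDC_\theta(R)$ holds for
all $\theta$ \cite{DG82}. In ZFC it holds for $\theta=\aleph_n$, by Shelah's
finite-dimensional black boxes \cite{Sh07}, \cite{GS09}. G\"obel, Herden and
Shelah \cite{GHS14} went on to realize every $R$-algebra that is free as a
module as the endomorphism algebra of an $\aleph_n$-free module.

Since then the goal has been $\aleph_\omega$. Shelah \cite{Sh13} obtained
trivial duals there under weak assumptions on cardinal arithmetic. In
\cite{Sh20} he proved $\TDC_\theta(\bbZ)$ for
$\theta<\aleph_{\omega_1\cdot\omega}$, using a building block of size
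$\aleph_1$ which exploits the countability of $\bbZ$. The same paper asserts
that there are $\aleph_{\omega\cdot n}$-free black boxes made of
$\omega$-sequences, with any number of colours. These would serve for every
cotorsion-free ring. The extension of the realization theorem to
$\aleph_\omega$ is a problem of G\"obel and Trlifaj
\cite[Problem 24.10.2]{GT12}. Asgharzadeh, Golshani and Shelah \cite{AGS26}
recently solved it for cotorsion-free rings under a hypothesis on cardinal
arithmetic, using \cite{Sh26}.

The compactness theorems on the other side begin much higher. Magidor and
Shelah \cite{MS94} showed that ``$\theta$-free implies free'' is consistent
for the first fixed point $\theta=\aleph_\theta$, and false below it. The
independence theorem of \cite{Sh20} is at $\aleph_{\omega_1\cdot\omega}$. We
prove a global compactness theorem at $\aleph_\omega$ itself.

\begin{theorem}\label{main}
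Assume that ZFC is consistent with the existence of infinitely many
supercompact cardinals. Then ZFC is consistent with the conjunction of
{\rm(A)--(D)}. We may add either GCH or $\MA+2^{\aleph_0}>\aleph_1$.
\begin{enumerate}
\item[(A)] For every PID $R$ and every $\aleph_\omega$-free $R$-module $M$:
\begin{enumerate}
\item[(a)] $M$ has a filtration whose factors are $\aleph_1$-free of rank
$\le\aleph_1$;
\item[(b)] $M$ is the union of an increasing $\omega_1$-chain of pure free
submodules;
\item[(c)] $M$ is free after forcing with $\Col(\omega,\omega_1)$.
\end{enumerate}
\item[(B)] There is a cotorsion-free discrete valuation ring $R$, of
cardinality $\le 2^{\aleph_1}$, such that every $\aleph_\omega$-free
$R$-module $M$ is separable and satisfies $\Ext_R(M,R)=0$. So
$\TDC_{\aleph_\omega}(R)$ fails, and every $\aleph_\omega$-free $R$-module of
rank $>1$ is decomposable.
\item[(C)] There is no $\aleph_\omega$-free black box with $\aleph_2$ colours,
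in any finite dimension (Definition \ref{bb}). Under $\MA_{\aleph_1}$ there is
none even with two colours.
\item[(D)] If every subfamily of size $<\aleph_\omega$ of a family of countable
sets has a transversal, then the family is the union of $\aleph_1$ subfamilies
which have transversals.
\end{enumerate}
\end{theorem}

\begin{discussion}
1) Both cardinals in (A) are optimal, already for $R=\bbZ$. The union of a
countable chain of pure free subgroups is free \cite{Hi70}. So countable
factors in (a), or a countable chain in (b), would make $M$ free, whereas ZFC
gives non-free $\aleph_{\omega+1}$-free groups \cite{MS94}. Also, for each $n$
there are $\aleph_n$-free black boxes with any number of colours \cite{Sh07}.
By Claims \ref{basic} and \ref{nobb} they give $\aleph_n$-free groups which
fail (a) and (c), and hence also (b).

2) By (B) and the result in $L$, the statement ``$\TDC_{\aleph_\omega}(R)$
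holds for all cotorsion-free PIDs'' is independent of ZFC, relative to the
large cardinals. The same goes for the realization problem over these rings.
So the theorem of \cite{GHS14} is optimal in its generality, and that of
\cite{AGS26} does need a hypothesis beyond ZFC. Our ring is uncountable, and
we make no such claim about $\bbZ$.

3) By (C), the case $\partial=\aleph_0$ of
\cite[Theorem 1.25 and Conclusion 1.27(2)]{Sh20} is not provable in ZFC, unless
the large cardinals are inconsistent. (We quote the version dated January 18,
2019.) Remark \ref{error} locates the step that fails. The theorem about
$\bbZ$ in \cite{Sh20} uses a different case, with an ideal on
$\omega_1\times\omega$, and is not contradicted. Indeed, (A) shows that its
use of blocks of size $\aleph_1$ cannot be avoided. No result of \cite{Sh20} is
used below.
\end{discussion}

A non-free module is described by a tree of stationary sets of finite height
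\cite{Sh85}. As in \cite{MS94}, we reflect the tree level by level, starting
next to the leaves. Once some levels have been reflected, the next level
carries uncountable sets. Arbitrary uncountable sets cannot be reflected below
$\aleph_\omega$; this is the source of the ZFC examples in \cite{MS94}. The new
point is that, when no level of the tree has size $\aleph_1$, the earlier
reflections can be chosen so that these sets lie in prescribed $\sigma$-ideals
(Claim \ref{stable}). They then behave like countable sets.

The argument for a single level is classical, see \cite{Sh77} and
\cite{FJSSU10}. The forcing is Magidor's \cite{Ma82}.

\subsection*{(0B) Notation}

A \emph{filtration} of $M$ is a continuous well-ordered increasing chain of
submodules from $0$ to $M$. We write $\langle Z\rangle$ for the submodule
generated by $Z$. A module is \emph{separable} if each finite subset lies in a
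free direct summand of finite rank. A ring is \emph{cotorsion-free} if its
additive group is torsion-free and contains no copy of the rationals or of the
$p$-adic integers $J_p$. A \emph{transversal} is a one-to-one choice function.
A forcing is \emph{$\theta$-closed} if decreasing sequences of length $<\theta$
have lower bounds.

\begin{fact}\label{facts}
Let $R$ be a PID. The following can be found in \cite{EM02}.

1) (Pontryagin) A module whose submodules of finite rank are free is
$\aleph_1$-free.

2) (Eklof) If $\Ext_R(N,R)=0$ for each factor $N$ of some filtration of $M$,
then $\Ext_R(M,R)=0$.

3) (Singular compactness, \cite{Sh75}) Let $\lambda$ be singular. A
$\lambda$-free $R$-module of rank $\lambda$ is free. A family of $\lambda$
sets, each of size $\le\aleph_1$, has a transversal if all its subfamilies of
size $<\lambda$ do.
\end{fact}

\section{Black boxes and reflection}

We first fix the black boxes to which Theorem \ref{main}(C) refers.

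\begin{definition}\label{bb}
Let $1\le k<\omega$, and let $\Lambda\subseteq\prod_{m<k}{}^\omega S_m$ for
some sets $S_m$. For $\eta=\langle\eta_m:m<k\rangle\in\Lambda$, let
$\eta\upharpoonleft(m,n)$ be obtained from $\eta$ by replacing $\eta_m$ with
$\eta_m\rest\{n\}$. These tuples, for $m<k$ and $n<\omega$, are the
\emph{nodes} of $\eta$.

1) $\Lambda$ is \emph{$\theta$-free} if every $\Lambda'\subseteq\Lambda$ of
size $<\theta$ has a well-ordering with the following property. For each
$\eta\in\Lambda'$ there is $m<k$ such that, for all large $n$, the node
$\eta\upharpoonleft(m,n)$ is not a node of an earlier member of $\Lambda'$.

2) A \emph{black box with $\chi$ colours} on $\Lambda$ is a sequence
$\langle h_\eta:\eta\in\Lambda\rangle$, where $h_\eta$ maps the nodes of $\eta$
to $\chi$, such that every function from the set of all nodes to $\chi$ extends
some $h_\eta$. It is $\theta$-free if $\Lambda$ is.
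\end{definition}

The requirements in \cite[Definitions 1.7 and 1.11]{Sh20}, for sequences of
length $\omega$ and the ideal of finite sets, imply these.

\begin{definition}\label{system}
1) A \emph{system of height $k<\omega$} consists of:
\begin{enumerate}
\item[(a)] a non-empty set $T$ of sequences of ordinals of length $\le k$,
closed under initial segments, whose members of length $k$ are called
\emph{leaves};
\item[(b)] for each $\nu\in T$ of length $<k$, a regular cardinal
$\lambda_\nu\ge\aleph_2$ such that $S_\nu=\{\delta:\nu\cat\delta\in T\}$ is a
stationary subset of $\lambda_\nu$, where the $\lambda_\nu$ decrease strictly
along branches;
\item[(c)] for each leaf $\eta$ and $i<k$, a countable set
$s^i_\eta\subseteq\eta(i)$.
\end{enumerate}

2) A \emph{selector} on a set $L$ of leaves is a function $t$ on $L$ with
\[
t(\eta)\in\{(\eta\rest i,\alpha):i<k,\ \alpha\in s^i_\eta\}.
\]
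We call $L$ \emph{crowded} if it has no countable-to-one selector. In
particular, for $k=0$ the single leaf forms a crowded set.

3) $\Rf$ is the statement: for every $k<\omega$, every system of height $k$ has
a crowded set of at most $\aleph_k$ leaves.
\end{definition}

These are the trees of \cite{Sh85}, with the extra demand that no $\lambda_\nu$
is $\aleph_1$. Without that demand $\Rf$ would be refuted by the example of
size $\aleph_{\omega+1}$ in \cite{MS94}.

\begin{claim}\label{ccc}
$\Rf$ is preserved by c.c.c.\ forcing.
\end{claim}

\begin{proof}
Suppose that $p$ forces $(\dot T,\dot\lambda_\nu,\dot s^i_\eta)$ to be a
counterexample of height $k$. We build a system $T$ in the ground model,
together with conditions $p_\nu\le p$ which decrease along branches. The
condition $p_\nu$ forces $\nu\in\dot T$, and if $\nu$ has length $<k$ it also
decides $\dot\lambda_\nu=\lambda_\nu$.

Let $S_\nu$ consist of those $\delta$ for which some extension of $p_\nu$
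forces $\nu\cat\delta\in\dot T$. This set is stationary, because $p_\nu$ forces
it to contain a stationary set. For a leaf $\eta$, let $s^i_\eta$ consist of
the ordinals which some extension of $p_\eta$ forces into $\dot s^i_\eta$. By
the chain condition it is countable.

Let $L$ be a crowded set of at most $\aleph_k$ leaves of $T$. Then $p$ forces
that $\{\eta\in L:p_\eta\in\dot G\}$ has a countable-to-one selector $\dot t$
in $\dot T$. For $\eta\in L$ let $t(\eta)$ be a value which some extension of
$p_\eta$ forces for $\dot t(\eta)$. Then $t$ is a selector on $L$. For each
$x$, the countable set $\dot t^{-1}\{x\}$ has only countably many possible
members. So $t$ is countable-to-one, a contradiction.
\end{proof}

We shall use $\Rf$ in the following form.

\begin{theorem}\label{abstract}
Assume $\Rf$. Let $X$ be a set, and suppose that for all disjoint
$A,B\subseteq X$ it is specified whether $A$ is \emph{good} or \emph{bad} over
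$B$. Suppose also:
\begin{enumerate}
\item[(a)] if $B$ and the sets $A_\alpha$ $(\alpha<\gamma)$ are pairwise
disjoint, and each $A_\alpha$ is good over
$B\cup\bigcup_{\beta<\alpha}A_\beta$, then $\bigcup_{\alpha<\gamma}A_\alpha$ is
good over $B$;
\item[(b)] if $A$ is infinite and bad over $B$, and its subsets of smaller
cardinality are good over $B$, then $|A|$ is regular and $|A|\ge\aleph_2$;
\item[(c)] a finite set which is bad over $B$ is bad over a countable subset of
$B$;
\item[(d)] $X$ is bad over $\emptyset$.
\end{enumerate}
Then there are a set $L$ of size $<\aleph_\omega$, pairwise disjoint finite
sets $A_\eta$ and countable sets $C_\eta$ $(\eta\in L)$, such that $A_\eta$ is
bad over $C_\eta$ and $\langle C_\eta:\eta\in L\rangle$ has no countable-to-one
choice function.
\end{theorem}

\begin{proof}
We construct a tree, and attach to each of its members $\nu$ a set $A_\nu$ which
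is bad over a set $B_\nu$, while the subsets of $A_\nu$ of smaller cardinality
are good over $B_\nu$. At the root we use (d), with $B_\emptyset=\emptyset$. If
$A_\nu$ is finite, then $\nu$ is terminal.

Otherwise $\lambda_\nu=|A_\nu|$ is regular and at least $\aleph_2$. List
$A_\nu$ without repetitions as $\langle x_{\nu,\alpha}:\alpha<\lambda_\nu\rangle$,
and write $A_\nu[\delta,\gamma)=\{x_{\nu,\alpha}:\delta\le\alpha<\gamma\}$. Let
$S_\nu$ be the set of $\delta<\lambda_\nu$ for which there is
$\gamma_\delta\in(\delta,\lambda_\nu)$ such that
\[
A_\nu[\delta,\gamma_\delta)\text{ is bad over }B_\nu\cup A_\nu[0,\delta).
\]
By minimality $0\notin S_\nu$. If a club missed $S_\nu$, we could add $0$ to it
and apply (a) to the intervals between its consecutive points. This would make
$A_\nu$ good over $B_\nu$. So $S_\nu$ is stationary. After intersecting it with
a club, we may assume that the intervals $[\delta,\gamma_\delta)$ are pairwise
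disjoint. For $\delta\in S_\nu$ put
$B_{\nu\cat\delta}=B_\nu\cup A_\nu[0,\delta)$. Let $A_{\nu\cat\delta}$ be a
subset of $A_\nu[\delta,\gamma_\delta)$ of least cardinality which is bad over
$B_{\nu\cat\delta}$.

The cardinals $|A_\nu|$ decrease along branches, so the tree is well-founded.
A countable union of non-stationary sets is non-stationary. Hence, by
well-founded induction, we can shrink the sets $S_\nu$, keeping them
stationary, so that all terminal sequences have the same length $k$.

The finite sets $A_\eta$ at the leaves are pairwise disjoint, and
\[
B_\eta=\{x_{\eta\rest i,\alpha}:i<k,\ \alpha<\eta(i)\}.
\]
Choose $C_\eta\subseteq B_\eta$ by (c), and put
$s^i_\eta=\{\alpha<\eta(i):x_{\eta\rest i,\alpha}\in C_\eta\}$. This is a
system of height $k$. Let $L$ be a crowded set given by $\Rf$. A
countable-to-one choice function $\eta\mapsto x_{\eta\rest i,\alpha}\in C_\eta$
on $L$ would give the countable-to-one selector
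$\eta\mapsto(\eta\rest i,\alpha)$. So there is none.
\end{proof}

\begin{conclusion}\label{trans}
$\Rf$ implies clause {\rm(D)} of Theorem \ref{main}.
\end{conclusion}

\begin{proof}
Let $\langle F_x:x\in X\rangle$ be the family. Call $A$ good over $B$ if the
sets $F_x\setminus\bigcup_{y\in B}F_y$ $(x\in A)$ have a choice function whose
fibres have size $\le\aleph_1$. Equivalently, their products with $\om\omega_1$
have a transversal. It suffices to show that $X$ is good over $\emptyset$.

Clause (a) of Theorem \ref{abstract} holds because the choice functions for the
sets $A_\alpha$ have disjoint ranges. A set of size $\le\aleph_1$ is bad over
$B$ exactly when it has a member $x$ with $F_x\subseteq\bigcup_{y\in B}F_y$.
This gives (c), and together with Fact \ref{facts}(3) it gives (b).

If $X$ is bad, we obtain $L$, the sets $C_\eta$, and distinct
$x_\eta\in A_\eta$ with $F_{x_\eta}\subseteq\bigcup_{y\in C_\eta}F_y$. Take a
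transversal $f$ of $\langle F_{x_\eta}:\eta\in L\rangle$, and choose
$t(\eta)\in C_\eta$ with $f(\eta)\in F_{t(\eta)}$. Then $t$ is
countable-to-one, a contradiction.
\end{proof}

\section{The structure of $\aleph_\omega$-free modules}

In this section $R$ is a PID. It remains one in every forcing extension, since
a PID is the same as a factorial domain in which finitely generated ideals are
principal.

\begin{definition}
An $R$-module is \emph{nearly free} if it has a filtration whose factors are
$\aleph_1$-free of rank $\le\aleph_1$.
\end{definition}

\begin{claim}\label{basic}
1) Nearly free modules are $\aleph_1$-free, and their submodules are nearly
free. A module with a filtration by nearly free factors is nearly free.

2) The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is nearly free;
\item[(ii)] $\Col(\omega,\omega_1)$ forces that $M$ is free;
\item[(iii)] there is $c:M\to[M]^{\le\aleph_1}$ such that $M/\langle Z\rangle$
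is $\aleph_1$-free whenever $Z\subseteq M$ and
$c(x)\subseteq\langle Z\rangle$ for all $x\in Z$.
\end{enumerate}

3) If $M$ has singular rank $\lambda$ and its submodules of smaller rank are
nearly free, then $M$ is nearly free.

4) A nearly free module is the union of an increasing $\omega_1$-chain of pure
free submodules.
\end{claim}

\begin{proof}
1) A submodule inherits a filtration whose factors embed in the given factors.
If it has countable rank, these are free, and then so is the submodule. For the
last assertion, refine the filtration.

2) (i)$\Rightarrow$(ii). In the extension each factor has countable rank. Each
of its submodules of finite rank lies in a pure submodule of finite rank from
the ground model, and so is free. By Fact \ref{facts}(1) the factors are free,
and hence so is $M$.

(ii)$\Rightarrow$(iii). Fix a name for a basis. Let $c(x)$ be the set of
elements which some condition forces to be in the support of $x$. There are
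$\aleph_1$ conditions, so $|c(x)|\le\aleph_1$. If $Z$ is as in (iii), then in
the extension $\langle Z\rangle$ is generated by basis elements, so
$M/\langle Z\rangle$ is free there. Thus in the ground model this quotient is
torsion-free, and its submodules of finite rank are finitely generated. Apply
Fact \ref{facts}(1).

(iii)$\Rightarrow$(i). Write $M$ as the union of a continuous chain of sets
$Z_\alpha$ closed under $c$, with $Z_0=\emptyset$ and
$|Z_{\alpha+1}\setminus Z_\alpha|\le\aleph_1$. The modules
$\langle Z_\alpha\rangle$ form the required filtration.

3) After forcing with $\Col(\omega,\omega_1)$, the cardinal $\lambda$ is still
singular. Every submodule of rank $<\lambda$ lies in one from the ground model,
so it is free. Apply Fact \ref{facts}(3) in the extension, and then part (2).

4) Let $\langle M_\xi:\xi\le\xi_*\rangle$ be a filtration as in the definition.
For each $\xi<\xi_*$ choose an increasing chain
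$\langle N^i_\xi:i<\omega_1\rangle$ of countably generated submodules of
$M_{\xi+1}$ whose images in $M_{\xi+1}/M_\xi$ are pure and cover it. By
recursion on $\xi$ we define an increasing chain
$\langle F^i_\xi:i<\omega_1\rangle$ with union $M_\xi$. Start with $0$, take
unions at limit $\xi$, and put
\[
F^i_{\xi+1}=F^i_\xi+\sum\{N^l_\xi:l\le i,\ N^l_\xi\cap M_\xi\subseteq F^i_\xi\}.
\]
Each $N^l_\xi\cap M_\xi$ is countably generated, so $N^l_\xi$ occurs in this sum
for all large $i$. Hence the new chain has union $M_{\xi+1}$.

We have $F^i_{\xi+1}\cap M_\xi=F^i_\xi$, and $F^i_{\xi+1}/F^i_\xi$ is a pure
submodule of $M_{\xi+1}/M_\xi$ of countable rank. It follows by induction that
$F^i_\xi$ is pure in $M_\xi$. Finally, $F^i_{\xi_*}$ is free because it has a
filtration with free factors.
\end{proof}

\begin{theorem}\label{structure}
Assume $\Rf$. Then every $\aleph_\omega$-free $R$-module is nearly free.
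\end{theorem}

\begin{proof}
Suppose that $M$ is a counterexample, and let $X\subseteq M$ be a maximal
linearly independent set. For $B\subseteq X$ let $[B]$ be the least pure
submodule containing $B$. For disjoint $A,B\subseteq X$ put
\[
A/B=[A\cup B]/[B].
\]
This is a torsion-free module of rank $|A|$. Call $A$ good over $B$ if $A/B$ is
nearly free. We check the assumptions of Theorem \ref{abstract}. Clause (d) is
the choice of $M$, and (a) follows from Claim \ref{basic}(1).

For (b), a submodule of $A/B$ of rank $<|A|$ lies in $A'/B$ for some
$A'\subseteq A$ with $|A'|<|A|$, so it is nearly free. In particular $A/B$ is
$\aleph_1$-free, by Fact \ref{facts}(1). As it is not nearly free,
$|A|\ge\aleph_2$. By Claim \ref{basic}(3), $|A|$ is regular.

For (c), let $A$ be finite and bad over $B$. Then $A/B$ is not finitely
generated, so it has a countably generated submodule which is not finitely
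generated. Choose a countable $C\subseteq B$ such that the generators of this
submodule lift to $[A\cup C]$. Since $[A\cup C]\cap[B]=[C]$, the module $A/C$
embeds in $A/B$, and its image contains the submodule. So $A/C$ has finite rank
and is not free, and $A$ is bad over $C$.

Let $L,A_\eta,C_\eta$ be given by Theorem \ref{abstract}. The module
\[
F=\Bigl[\bigcup_{\eta\in L}(A_\eta\cup C_\eta)\Bigr]
\]
has rank $<\aleph_\omega$, so it is free. Fix a basis of $F$, and let $P_\eta$
be generated by the basis elements in $\bigcup_{x\in C_\eta}\supp(x)$. Then
$F/P_\eta$ is free, and $[C_\eta]\subseteq P_\eta$.

If $\langle A_\eta\rangle\cap P_\eta=0$, then
$[A_\eta\cup C_\eta]\cap P_\eta=[C_\eta]$. In that case $A_\eta/C_\eta$ embeds
in $F/P_\eta$ and is free, contrary to badness. So we can choose
\[
0\ne y_\eta\in\langle A_\eta\rangle\cap P_\eta.
\]
The sets $A_\eta$ are pairwise disjoint, so the $y_\eta$ are linearly
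independent. Thus the union of any $m$ of their supports has at least $m$
elements. By Hall's marriage theorem, which holds for arbitrary families of
finite sets, there are distinct basis elements $b_\eta\in\supp(y_\eta)$.

Since $y_\eta\in P_\eta$, there is $t(\eta)\in C_\eta$ with
$b_\eta\in\supp(t(\eta))$. Supports are finite, so $t$ is finite-to-one. This
contradicts the choice of $L$.
\end{proof}

Next we construct the ring. The construction is in ZFC. Adjoining generic
splittings to a PID is an idea found in Eklof and Shelah \cite{ES02}.

\begin{claim}\label{ring}
There is a cotorsion-free discrete valuation ring $R$ of cardinality
$\le2^{\aleph_1}$ such that $\Ext_R(M,R)=0$ for every nearly free $R$-module
$M$.
\end{claim}

\begin{proof}
Call a ring \emph{admissible} if it is a discrete valuation ring with prime
element $5$, and $-1$ is not a square in its field of fractions. An example is
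$\bbZ_{(5)}$. Directed unions of admissible rings are admissible. A
\emph{test} over an admissible ring $D$ is a pair $(E,z)$, where $E$ is a
torsion-free $D$-module, $0\ne z\in E$, and $E/Dz$ is $\aleph_1$-free.

\smallskip\noindent
\emph{Step 1: for every test $(E,z)$ over $D$ there are an admissible
$D'\supseteq D$ with $|D'|\le|E|$ and a $D$-linear map $\varphi:E\to D'$ with
$\varphi(z)=1$.}

Let $K$ be the field of fractions of $D$. Extend $z$ to a basis of $K\otimes E$.
Let $\varphi$ send $z$ to $1$, and the other basis elements to the variables of
a purely transcendental extension $K'$ of $K$.

Let $E'\subseteq E$ be pure of finite rank, with $z\in E'$. Then $E'$ has a
basis containing $z$, so $D[\varphi(E')]$ is a polynomial ring over $D$. Its
localization $D_{E'}$ at the prime ideal $(5)$ is an admissible subring of
$K'$. If $E'\subseteq E''$ are two such submodules, a basis of $E'$ extends to
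one of $E''$. Then $D[\varphi(E'')]$ is a polynomial ring over
$D[\varphi(E')]$, and so $D_{E'}\subseteq D_{E''}$. Let $D'$ be the union of
the rings $D_{E'}$.

\smallskip\noindent
\emph{Step 2: the ring.}

We build a continuous chain $\langle R_\alpha:\alpha<\omega_2\rangle$ of
admissible rings of size $\le2^{\aleph_1}$, starting with $\bbZ_{(5)}$. A test
of rank $\le\aleph_1$ over $R_\alpha$ has a presentation of size
$\le\aleph_1$, so there are at most $2^{\aleph_1}$ such tests up to isomorphism.
Take their direct sum and identify the distinguished elements. The result is a
test, and we let $R_{\alpha+1}$ be given by Step 1 for it. Put
$R=\bigcup_\alpha R_\alpha$.

The ring $R$ has no non-zero $5$-divisible subgroup, so it contains neither the
rationals nor $J_p$ for $p\ne5$. Suppose that $f:J_5\to R$ is an additive
embedding. Choose $e\in J_5$ with $e^2=-1$, and integers $e_m\equiv e$ modulo
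$5^m$. Then $f(e)\equiv e_mf(1)$ modulo $5^mR$. Hence
$f(e)^2+f(1)^2\in\bigcap_m5^mR=0$, contrary to admissibility. So $R$ is
cotorsion-free.

\smallskip\noindent
\emph{Step 3: vanishing of $\Ext$.}

By Fact \ref{facts}(2) it suffices to find, for each test $(E,z)$ over $R$ of
rank $\le\aleph_1$, a linear map $E\to R$ sending $z$ to $1$. Write $E$ as a
directed union of at most $\aleph_1$ pure submodules $E_d$ of finite rank, each
with a basis $Y_d$ containing $z$. Each inclusion $E_d\subseteq E_{d'}$ is given
by a matrix over $R$ which has a left inverse. Choose $\alpha<\omega_2$ such
that these matrices, and a left inverse of each, have entries in $R_\alpha$.

Then $E^\alpha=\bigcup_dR_\alpha Y_d$ is a directed union of free
$R_\alpha$-modules of finite rank with split inclusions. So $(E^\alpha,z)$ is a
test over $R_\alpha$ of rank $\le\aleph_1$, and
$E=R\otimes_{R_\alpha}E^\alpha$. By construction some linear map
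$E^\alpha\to R_{\alpha+1}$ sends $z$ to $1$. It extends $R$-linearly to $E$.
\end{proof}

\begin{conclusion}\label{dual}
Assume $\Rf$, and let $R$ be as in Claim \ref{ring}. Then clause {\rm(B)} of
Theorem \ref{main} holds for $R$. Moreover $\Ext_\bbZ(G,R)=0$ for every
$\aleph_\omega$-free Abelian group $G$.
\end{conclusion}

\begin{proof}
If $M$ is $\aleph_\omega$-free, then $\Ext_R(M,R)=0$ by Theorem \ref{structure}
and Claim \ref{ring}. Let $N\subseteq M$ be pure of finite rank. It is a direct
summand of every free submodule containing it, so $M/N$ is
$\aleph_\omega$-free. Thus $\Ext_R(M/N,N)=0$, and $N$ is a direct summand of
$M$. Finally, $R\otimes G$ is an $\aleph_\omega$-free $R$-module, and
$\Ext_\bbZ(G,R)\cong\Ext_R(R\otimes G,R)$ since $R$ is flat over $\bbZ$.
\end{proof}

For $\Lambda$ as in Definition \ref{bb}, let $G_\Lambda$ be the usual
associated Abelian group (compare \cite{Sh07}). Its generators are $x_t$, for
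$t$ a node, and $y_{\eta,n}$, for $\eta\in\Lambda$ and $n<\omega$. Its
relations are
\[
2y_{\eta,n+1}=y_{\eta,n}+\sum_{m<k}x_{\eta\upharpoonleft(m,n)}.
\]

\begin{claim}\label{nobb}
1) If $\theta$ is uncountable and $\Lambda$ is $\theta$-free, then $G_\Lambda$
is $\theta$-free.

2) If $G_\Lambda$ is nearly free, then $\Lambda$ has no black box with
$\aleph_2$ colours. If also $\MA_{\aleph_1}$ holds, it has none with two
colours.
\end{claim}

\begin{proof}
Let $X$ be the free group on the $x_t$. For a single $\eta$, the relations
define the union of the increasing chain $X\oplus\bbZ y_{\eta,n}$. The group
$G_\Lambda$ is the sum of these groups amalgamated over $X$, and
$G_\Lambda/X=\bigoplus_{\eta\in\Lambda}\bbZ[1/2]$.

1) It suffices to show that the partial sum over a set $\Lambda'$ of size
$<\theta$ is free. Well-order $\Lambda'$ as in Definition \ref{bb}(1), and
introduce the generators and relations of each $\eta$ in turn. There are $m$
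and $n_0$ such that the generators $x_{\eta\upharpoonleft(m,n)}$ with
$n\ge n_0$ are new. The relations with $n\ge n_0$ eliminate these generators,
and the other relations eliminate the $y_{\eta,n}$ with $n<n_0$. So each step
adds a free direct summand. The unused $x_t$ add one more.

2) Take $c$ from Claim \ref{basic}(2)(iii). Call a set $Z$ of generators
\emph{closed} if:
\begin{itemize}
\item $c(g)\subseteq\langle Z\rangle$ for all $g\in Z$;
\item whenever $Z$ contains some $y_{\eta,n}$, it contains all $y_{\eta,l}$,
and $x_t$ for all nodes $t$ of $\eta$.
\end{itemize}
The set of generators is the union of a continuous chain of closed sets
$Z_\alpha$, with $Z_0=\emptyset$ and
$|Z_{\alpha+1}\setminus Z_\alpha|\le\aleph_1$. Let $\Lambda_\alpha$ be the set
of $\eta$ with $y_{\eta,0}\in Z_{\alpha+1}\setminus Z_\alpha$, and let
$T_\alpha$ be the set of nodes $t$ with $x_t\in Z_{\alpha+1}\setminus Z_\alpha$.

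Each $\eta\in\Lambda_\alpha$ has infinitely many nodes in $T_\alpha$. Otherwise,
for large $n$, the image of $y_{\eta,n}$ in $G_\Lambda/\langle Z_\alpha\rangle$
would be divisible by all powers of $2$. This image is non-zero, as the
$\eta$-th coordinate of $G_\Lambda/X$ shows. But the quotient is
$\aleph_1$-free, a contradiction.

Given $\langle h_\eta:\eta\in\Lambda\rangle$, we colour each $T_\alpha$ so as to
disagree with $h_\eta$ for all $\eta\in\Lambda_\alpha$. With $\aleph_2$
colours, use one which none of these functions takes. With two colours, apply
$\MA_{\aleph_1}$ to the finite partial functions from $T_\alpha$ to $2$. The
union of these colourings extends no $h_\eta$.
\end{proof}

\section{Forcing}

It remains to prove that $\Rf$ is consistent. We describe the model and its
generic embeddings in \S(3A), and prove $\Rf$ in \S(3B).

\subsection*{(3A) The model}

\begin{context}\label{model}
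Let $V_0$ satisfy GCH, and let $\kappa_2<\kappa_3<\cdots$ be supercompact in
$V_0$. (GCH can be forced while preserving supercompactness.) Put
$\kappa_1=\omega_1$ and $\kappa=\sup_n\kappa_n$. Let $\bbP$ be the full support
iteration of the Levy collapses $\Col(\kappa_n,{<}\kappa_{n+1})$ for $n\ge1$.
Let $G$ be generic, and put $V=V_0[G]$.

We write $\bbP_n$ for the initial part of $\bbP$ ending with
$\Col(\kappa_n,{<}\kappa_{n+1})$, and $G_n$ for its generic filter. This part
has size $\kappa_{n+1}$ and is $\kappa_{n+1}$-c.c., and the quotient $\bbP/G_n$
is $\kappa_{n+1}$-directed closed. Also $|\bbP|=\kappa^+$. The following
consequences are standard, see \cite{Ma82}.
\begin{enumerate}
\item[(a)] $V$ satisfies GCH, and $\aleph_n=\kappa_n$ in $V$.
\item[(b)] $V$ and $V_0$ have the same $\omega$-sequences of ordinals.
\item[(c)] Regular cardinals of $V_0$ above $\kappa$ remain regular. A regular
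cardinal of $V_0$ which is $\ge\kappa_{n+1}$ has cofinality $>\aleph_n$ in $V$.
\end{enumerate}
From now on we work in $V$, unless we say otherwise.
\end{context}

The next claim is well known. We shall need the fact that the embedding extends
one of $V_0$, so we recall the proof.

\begin{claim}\label{embed}
Let $n\ge1$, and let $\chi>\kappa$ be a cardinal. In $V_0$ let $j_0:V_0\to M_0$
witness that $\kappa_{n+1}$ is $\chi$-supercompact. There is an
$\aleph_n$-closed forcing $\bbQ\in V$ such that, in $V^\bbQ$, the map $j_0$
extends to an elementary embedding $j:V\to M$ into an inner model, and:
\begin{enumerate}
\item[(a)] $j$ has critical point $\kappa_{n+1}$, and $j(\kappa_{n+1})>\chi$;
\item[(b)] every sequence of ordinals of length $\le\chi$ from $V$ belongs to
$M$;
\item[(c)] if $Y\subseteq\chi$ is in $V$, then $Y$ and $j''Y$ belong to $M$ and
have cardinality $\le\aleph_n$ there.
\end{enumerate}
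\end{claim}

\begin{proof}
Put $\mathbb T=\bbP/G_n$. We have $j_0(\bbP_n)=\bbP_n*\mathbb C$, where
$\mathbb C=\Col(\kappa_n,[\kappa_{n+1},j_0(\kappa_{n+1})))$. In $M_0[G_n]$ the
forcing $\mathbb T$ is $\kappa_n$-closed and has size $<j_0(\kappa_{n+1})$. So
$\mathbb C$ is equivalent there to $\mathbb T\times\mathbb C$, by the absorption
property of the Levy collapse \cite[\S14]{Cu10}.

Let $H$ be $\mathbb C$-generic over $V$. Then $M_0[G][H]$ is a
$j_0(\bbP_n)$-generic extension of $M_0$, by a filter extending $G_n$. Hence
$j_0$ lifts to $j_1:V_0[G_n]\to M_0[G][H]$. The pointwise image of the
$\mathbb T$-generic filter belongs to $M_0[G][H]$. It is directed and has size
$<j_0(\kappa_{n+1})$, so it has a lower bound in $j_1(\mathbb T)$. Force over
$V[H]$ with $j_1(\mathbb T)$ below this bound. Then $j_1$ lifts to $j:V\to M$.

Since $|\bbP|\le\chi$, the model $M_0[G]$ is closed under $\chi$-sequences in
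$V$. This gives (b). The forcing $\mathbb C$ is $\aleph_n$-closed in $V$, so
$M_0[G][H]$ is closed under sequences of length $<\aleph_n$ in $V[H]$. Thus the
second step is also $\aleph_n$-closed, and we let $\bbQ$ be the two-step
iteration. Clause (a) is clear. Clause (c) follows from (b), since $j$ agrees
with $j_0$ on ordinals and $\chi<j(\kappa_{n+1})=\aleph_{n+1}^M$.
\end{proof}

The matrices below are a form of the colourings of \cite{Sh79}. We require them
to belong to $V_0$.

\begin{definition}
1) A \emph{matrix} on $\lambda$ is a family
$A=\langle A(\beta,i):\beta<\lambda,\ i<\theta\rangle\in V_0$, where $\theta$
is an infinite regular cardinal of $V_0$, such that:
\begin{enumerate}
\item[(a)] the sets $A(\beta,i)$ increase weakly with $i$, and their union is
$\beta$;
\item[(b)] if $\alpha\in A(\beta,i)$, then $A(\alpha,i)\subseteq A(\beta,i)$.
\end{enumerate}

2) For a limit ordinal $\delta<\lambda$, let $I(A,\delta)$ consist of the
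subsets of $\delta$ in $V$ which are covered by countably many sets
$A(\beta,i)$ with $\beta<\delta$. We call such a family a \emph{ground ideal}.
It contains all countable subsets of $\delta$, and may contain $\delta$ itself.

3) For $n\ge1$, the matrix is \emph{$n$-thin} if $\theta<\lambda$ and
$|A(\beta,i)|^{\aleph_{n-1}}<\lambda$ for all $\beta,i$.
\end{definition}

\begin{claim}\label{thin}
For $n\ge1$, every regular $\lambda>\aleph_n$ carries an $n$-thin matrix.
\end{claim}

\begin{proof}
If $\lambda$ is not the successor of a singular cardinal, take $\theta=\omega$
and $A(\beta,i)=\beta$, and use GCH.

Suppose that $\lambda=\rho^+$ with $\rho$ singular. By \ref{model}(c) the same
is true in $V_0$. Work there. Let $\theta=\cf(\rho)$, and choose infinite
cardinals $\rho_i$ $(i<\theta)$ increasing to $\rho$. Write each
$\beta<\lambda$ as an increasing union of sets $C(\beta,i)$ of size
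$\le\rho_i$. Define by recursion on $\beta$
\[
A(\beta,i)=C(\beta,i)\cup\bigcup\{A(\alpha,i):\alpha\in C(\beta,i)\}.
\]
This is a matrix, and $|A(\beta,i)|\le\rho_i$. It is $n$-thin because $\rho$ is
a strong limit cardinal above $\aleph_n$ in $V$.
\end{proof}

\subsection*{(3B) The consistency of the reflection principle}

The first claim shows that members of ground ideals behave like countable sets.

\begin{claim}\label{preserve}
Assume:
\begin{enumerate}
\item[(a)] $n\ge1$, $\lambda>\aleph_n$ is regular, and $A$ is an $n$-thin
matrix on $\lambda$;
\item[(b)] $S\subseteq\lambda$ is a stationary set of limit ordinals;
\item[(c)] $u_\delta\in I(A,\delta)$ and $|u_\delta|\le\aleph_{n-1}$ for
$\delta\in S$.
\end{enumerate}
Then $\langle u_\delta:\delta\in S\rangle$ has no countable-to-one choice
function in any extension by an $\aleph_n$-closed forcing $\bbQ$.
\end{claim}

\begin{proof}
Suppose that $q_0$ forces $\dot t$ to be such a function. For a large regular
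$\Theta$, choose $N\prec H(\Theta)$ of size $<\lambda$ containing
$\bbQ,q_0,\dot t,A,\lambda$, with $\delta=N\cap\lambda\in S$. Every member of
$N$ of size $<\lambda$ is a subset of $N$. By thinness, for $\beta<\delta$ and
$i<\theta$, all subsets of $A(\beta,i)$ of size $\le\aleph_{n-1}$ belong to
$N$. Hence $u_\delta=\bigcup_{m<\omega}v_m$ with each $v_m\in N$.

It is forced that $\dot t^{-1}[v_m]$ has size $\le\aleph_{n-1}$, and so that it
belongs to $V$. Choose successively $q_{m+1}\le q_m$ and $w_m$, both in $N$,
such that $q_{m+1}$ forces $\dot t^{-1}[v_m]=w_m$. Then
$w_m\subseteq N\cap\lambda=\delta$. A lower bound of the $q_m$ therefore forces
$\dot t(\delta)\notin u_\delta$, a contradiction.
\end{proof}

The second claim shows that membership in a ground ideal can be kept while
another level is reflected.

\begin{claim}\label{stable}
Let $n,\chi,j_0,\bbQ,j$ be as in Claim \ref{embed}. Assume:
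\begin{enumerate}
\item[(a)] $I=I(A,\delta)$ is any ground ideal with $\delta\le\chi$;
\item[(b)] $\lambda$ is regular, $\aleph_n<\lambda\le\chi$, and
$S\subseteq\lambda$ is stationary;
\item[(c)] $a_\gamma\in I$ for $\gamma\in S$.
\end{enumerate}
Then in $V$ there is a stationary $S'\subseteq S$ such that $\bbQ$ forces
\[
\bigcup_{\gamma\in S'}j(a_\gamma)\in j(I).
\]
\end{claim}

\begin{proof}
For any $S'\subseteq S$ in $V$ the displayed union belongs to $M$, because
$j''S'\in M$. So we only have to cover it by a member of $j(I)$. Let $\theta$
be the second index set of $A$, and put $A^*=j(A)=j_0(A)$. Both $A^*$ and the
action of $j$ on ordinals are available in $V$.

For $\gamma\in S$ choose countable sets $b_\gamma\subseteq\delta$ and
$c_\gamma\subseteq\theta$ such that the sets $A(\beta,i)$, with
$\beta\in b_\gamma$ and $i\in c_\gamma$, cover $a_\gamma$. Then
\begin{equation}\tag{$*$}
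j(a_\gamma)\subseteq\bigcup\{A^*(j(\beta),j(i)):\beta\in b_\gamma,\ i\in c_\gamma\}.
\end{equation}

\smallskip\noindent
\emph{Step 1: in $V$ there are a stationary $S_1\subseteq S$ and a countable
$b^*\subseteq j(\delta)$ such that, for $\gamma\in S_1$, each member of
$j''b_\gamma$ is smaller than some member of $b^*$.}
\begin{itemize}
\item If $\cf(\delta)=\omega$, let $S_1=S$, and let $b^*$ be the image of a
countable cofinal subset of $\delta$.
\item If $\omega<\cf(\delta)\le\aleph_n$, then $\cf(\delta)<\lambda$. So there
is $\beta_0<\delta$ for which $S_1=\{\gamma\in S:b_\gamma\subseteq\beta_0\}$ is
stationary. Put $b^*=\{j(\beta_0)\}$.
\item If $\cf(\delta)>\aleph_n$, then $j(\delta)$ has cofinality $>\aleph_n$ in
$M$. By Claim \ref{embed}(c), $\sup j''\delta<j(\delta)$. Put $S_1=S$ and
$b^*=\{\sup j''\delta\}$.
\end{itemize}
In each case $b^*\in M$, by Claim \ref{embed}(b).

\smallskip\noindent
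\emph{Step 2: bounding the second index.}

If $\theta=\omega$, then
$\bigcup\{A^*(\beta,i):\beta\in b^*,\ i<\omega\}$ belongs to $j(I)$. By $(*)$ it
covers $j(a_\gamma)$ for all $\gamma\in S_1$, and we are done.

Suppose that $\theta>\omega$. Then $j(\theta)$ has uncountable cofinality in
$V$, by \ref{model}(b) and the closure of $M_0$. So for $\gamma\in S_1$ there is
a least $i_\gamma<j(\theta)$ above all members of $j''c_\gamma$ such that
\[
j''b_\gamma\subseteq\bigcup_{\beta\in b^*}A^*(\beta,i_\gamma).
\]
By $(*)$ and the two properties of a matrix,
\[
j(a_\gamma)\subseteq\bigcup_{\beta\in b^*}A^*(\beta,i_\gamma).
\]
It suffices to bound the $i_\gamma$ below $j(\theta)$ on a stationary set. Note
that the function $\gamma\mapsto i_\gamma$ was defined in $V$.

If $\theta<\kappa_{n+1}$, then $j(\theta)=\theta<\lambda$. So the function is
constant on a stationary $S'\subseteq S_1$.

If $\theta\ge\kappa_{n+1}$, then $\cf(\theta)>\aleph_n$ by \ref{model}(c). So
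$j(\theta)$ has cofinality $>\aleph_n$ in $M$. By Claim \ref{embed} the function
belongs to $M$, and its domain has size $\le\aleph_n$ there. Hence it is
bounded, and we take $S'=S_1$.
\end{proof}

\begin{theorem}\label{consistent}
$\Rf$ holds in $V$.
\end{theorem}

\begin{proof}
We prove the following stronger statement by induction on $k$.
\begin{quote}
$(\ast)_k$\quad Let $T$ be a system of height $k$, and let $I_l$
$(l<r<\omega)$ be ground ideals. Suppose that $a^l_\eta\in I_l$ for every leaf
$\eta$ and $l<r$. Then there is a crowded set $L$ of at most $\aleph_k$ leaves
such that $\bigcup_{\eta\in L}a^l_\eta\in I_l$ for all $l<r$.
\end{quote}

For $k=0$ take the single leaf. Let $k=n\ge1$, and put
$\lambda=\lambda_\emptyset$. Along a branch there are $n$ strictly decreasing
cardinals, all at least $\aleph_2$. Hence $\lambda>\aleph_n$. Let $S$ be the set
of non-zero limit ordinals in $S_\emptyset$, and let $A$ be an $n$-thin matrix
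on $\lambda$, given by Claim \ref{thin}.

For $\delta\in S$, the part of $T$ above $\langle\delta\rangle$, with the sets
$s^i_\eta$ for $i\ge1$, is a system of height $n-1$. Apply $(\ast)_{n-1}$ to
it, with the given ideals and one more: the ideal $I(A,\delta)$, with the
countable sets $s^0_\eta\subseteq\delta$. We obtain a set $L_\delta$ of at most
$\aleph_{n-1}$ leaves, crowded in that smaller system, such that
\[
u_\delta:=\bigcup_{\eta\in L_\delta}s^0_\eta\in I(A,\delta),
\qquad
a^l_\delta:=\bigcup_{\eta\in L_\delta}a^l_\eta\in I_l\quad(l<r).
\]
Note that $|u_\delta|\le\aleph_{n-1}$.

Choose $\chi$ above $\kappa$, $\lambda$ and the ordinals carrying the ideals
$I_l$. Take $\bbQ$ and $j:V\to M$ from Claim \ref{embed}. Applying Claim
\ref{stable} $r$ times, we find in $V$ a stationary $S'\subseteq S$ such that
\[
\bigcup_{\delta\in S'}j(a^l_\delta)\in j(I_l)\qquad(l<r).
\]
By Claim \ref{preserve}, $\langle u_\delta:\delta\in S'\rangle$ has no
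countable-to-one choice function in $V^\bbQ$. Since $|u_\delta|$ is below the
critical point, $j(u_\delta)=j''u_\delta$. So the restriction of
$j(\langle u_\delta:\delta\in S\rangle)$ to $j''S'$ has no such function in
$M$. The set $j''S'$ belongs to $M$ and has size $\le\aleph_n$ there.

By elementarity, in $V$ there is $W\subseteq S$ such that:
\begin{enumerate}
\item[(i)] $|W|\le\aleph_n$;
\item[(ii)] $\langle u_\delta:\delta\in W\rangle$ has no countable-to-one choice
function;
\item[(iii)] $\bigcup_{\delta\in W}a^l_\delta\in I_l$ for all $l<r$.
\end{enumerate}
Put $L=\bigcup_{\delta\in W}L_\delta$. It remains to check that $L$ is crowded.

Suppose that $t$ is a countable-to-one selector on $L$. For $\delta\in W$, its
restriction to $L_\delta$ cannot use only the levels $i\ge1$, because
$L_\delta$ is crowded in the smaller system. So there are
$\eta_\delta\in L_\delta$ and $\alpha_\delta\in u_\delta$ with
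$t(\eta_\delta)=(\emptyset,\alpha_\delta)$. The leaves $\eta_\delta$ are
distinct, so $\delta\mapsto\alpha_\delta$ is countable-to-one. This contradicts
(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The model $V$ satisfies GCH and $\Rf$. By Claim \ref{ccc}, $\Rf$ also holds in a
c.c.c.\ extension satisfying $\MA+2^{\aleph_0}>\aleph_1$. In either model, (A)
follows from Theorem \ref{structure} and Claim \ref{basic}. Clause (B) is
Conclusion \ref{dual}, clause (C) follows from Theorem \ref{structure} and Claim
\ref{nobb}, and (D) is Conclusion \ref{trans}.
\end{proof}

\begin{remark}\label{error}
The conflict with \cite[Theorem 1.25]{Sh20} can already be seen in dimension
one. For $\partial=\aleph_0$, clause $\oplus$(b) of its proof provides a family
$\Lambda\subseteq{}^\omega\mu$, with $|\Lambda|>\mu\ge\aleph_\omega$, which is
$(\aleph_{\omega+1},\aleph_4)$-free in the terminology used there. Identify
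sequences with their graphs. Then every subfamily of size $\le\aleph_4$ has a
choice function whose fibres have size $\le\aleph_3$.

There is no such family in $V$. Otherwise apply Claim \ref{embed} with $n=4$ and
$\chi\ge|\Lambda|$. In $M$ the subfamily $j''\Lambda$ of $j(\Lambda)$ has size
$\le\aleph_4$. So $\bbQ$ adds such a choice function $\dot t$ for all of
$\Lambda$, and each of its fibres belongs to $V$. Take an elementary submodel
$N$ of size $\mu$, with $\mu\subseteq N$ and $\bbQ,\dot t\in N$, and choose
$\eta\in\Lambda\setminus N$. Using a decreasing sequence of conditions from $N$,
decide the fibres of $\dot t$ over the points $(m,\eta(m))$, for $m<\omega$.
These fibres are subsets of $N$. A lower bound then forces that $\dot t(\eta)$
is not a point of $\eta$, which is absurd.
\end{remark}

\end{document}
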